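\documentclass[a4paper]{amsart}
\usepackage[hmargin=30mm,vmargin=32mm]{geometry}
\usepackage{amssymb,mathtools,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand\thesubsection{\thesection\Alph{subsection}}
\numberwithin{equation}{subsection}
\newtheorem{MainTheorem}{Theorem}
\renewcommand\theMainTheorem{\Alph{MainTheorem}}
\swapnumbers
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Definition}[equation]{Definition}

\newcommand\Z{\mathbb Z}
\newcommand\K{\mathbb K}
\newcommand\bi{\mathbf i}
\newcommand\bj{\mathbf j}
\newcommand\con{\mathsf c}
\newcommand\res{\mathsf r}
\newcommand\ts{\mathsf s}
\newcommand\tT{\mathsf t}
\newcommand\tu{\mathsf u}
\newcommand\tv{\mathsf v}
\newcommand\Rn[1][n]{R^\Lambda_{#1}}
\newcommand\Parts[1][n]{\mathcal P^\ell_{#1}}
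\newcommand\Gd{\triangleright}
\newcommand\Ld{\triangleleft}
\newcommand\Dom{\triangledown}
\newcommand\Domeq{\mathrel{\underline{\triangledown}}}
\newcommand\Aone{A^{(1)}_{e-1}}
\newcommand\Cone{C^{(1)}_{e-1}}
\DeclareMathOperator\Std{Std}
\DeclareMathOperator\Add{Add}
\DeclareMathOperator\Rem{Rem}
\DeclareMathOperator\Shape{Shape}
\DeclareMathOperator\Mat{Mat}

\title[Cellularity of cyclotomic KLR algebras]
{A short proof of cellularity for cyclotomic KLR algebras of type $A$ and $C$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Evseev and Mathas showed that the cyclotomic KLR algebras of affine
types~$A$ and~$C$, and their graded deformations, have two explicit
homogeneous cellular bases. This paper gives a short proof of their
theorem. The only fact about KLR algebras that it assumes is the basis
theorem for the affine algebras. The dimension of the cyclotomic quotient
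is read off from the degree of a determinant, and a sum of residues shows
that the natural trace form is integral. The two bases pair triangularly
under this form, and cellularity follows.
\end{abstract}

\maketitle

\section{Introduction}

The \textit{KLR algebras} of Khovanov--Lauda~\cite{KL} and
Rouquier~\cite{Rouquier} are graded algebras attached to a symmetrisable
Cartan matrix. They come with an easily described basis. Their
\textit{cyclotomic quotients}~$\Rn$, which categorify the integrable
highest weight modules~\cite{KK}, do not. It is hard to see from the
relations how much of the algebra survives in the quotient.

In affine types $A$ and $C$ explicit bases are known. Hu and
Mathas~\cite{HM} constructed a graded cellular basis in type~$A$ over a
field, using the Brundan--Kleshchev isomorphism with cyclotomic Hecke
algebras~\cite{BK}. Li~\cite{Li} extended this to~$\Z$ by a long
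calculation with the relations. Bowman~\cite{Bowman}, in type~$A$, and
Mathas and Tubbenhauer~\cite{MT}, in both types, obtained cellular bases by
first developing straightening rules in Webster's larger weighted KLRW
algebras. Evseev and Mathas~\cite{EM} treated the two types together by
deforming the relations until the algebra becomes semisimple. Most recently,
Li and Shi~\cite{LiShi} recovered cellularity, under restrictions on the
characteristic, through cyclotomic Hecke--Clifford superalgebras.

The purpose of this paper is to give a short proof of the following
result, which is \cite[Theorem~A]{EM}.

\begin{MainTheorem}\label{MT:A}
Over any commutative ring, every cyclotomic KLR algebra of type $\Aone$ or
$\Cone$ is a graded cellular algebra.
\end{MainTheorem}

We prove it in the strong form of \cite[\S4F]{EM}. This allows deformed
relations, encoded by a \textit{content system}, and it specifies the bases
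and the partial orders.

\begin{MainTheorem}\label{MT:B}
Suppose that $\Rn$ is defined over a positively graded domain~$K$ and has a
graded content system. Then $\{\psi^\Gd_{\ts\tT}\}$ and
$\{\psi^\Ld_{\ts\tT}\}$ are graded $K$-cellular bases of~$\Rn$, for the
dominance order and the reverse dominance order, respectively.
\end{MainTheorem}

The proof has three steps.
\begin{enumerate}
\item Over a field, $\dim\Rn=\ell^nn!$, where $\ell$ is the level of
$\Lambda$ (Theorem~\ref{T:Dimension}). Indeed, $\Rn$ has a presentation over
a polynomial ring in one variable with as many relations as generators. Its
dimension is the degree of a determinant, and the grading gives this degree.
\item A weighted sum $\tau$ of the characters of the seminormal
representations takes values in~$K$ (Proposition~\ref{P:Integral}). This is
because summing over the addable nodes of a partition amounts to summing the
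residues of one rational function.
\item The matrix $\bigl(\tau(\psi^\Gd_{\ts\tT}\psi^\Ld_{\tu\tv})\bigr)$ is
triangular with units on the diagonal (Proposition~\ref{P:Pairing}).
\end{enumerate}
By (2) and (3), each family is a basis of a direct summand of rank
$\ell^nn!$. By~(1), this summand is the whole algebra.

The framework is that of Evseev and Mathas. Content systems, the two bases,
the seminormal forms, the trace form and the idea of pairing the two bases
all come from~\cite{EM}, which builds on \cite{HM,HM2}. The saving is in what
can be left out. The proof in~\cite{EM} starts from the Kang--Kashiwara
projectivity theorem~\cite[Theorem~4.5]{KK}. It then classifies the weight
modules of the deformed algebra, proves semisimplicity, constructs seminormal
bases of the algebra, and determines their multiplication rules and transition
matrices. None of this is needed here, and freeness and semisimplicity come
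out at the end. We also use no Hecke algebras, KLRW algebras or Garnir
relations. Apart from elementary algebra and tableau combinatorics, the only
result quoted is Theorem~\ref{T:Basis}.

Steps (1) and (2) have antecedents. The presentation in~(1) is the one behind
the exact sequence of Kang and Kashiwara~\cite[\S4]{KK}, and the dimension is
known from their work; see Hu and Shi~\cite{HuShi}. Our observation is that,
since the presentation is square, the dimension follows from it immediately.
The rational function in~(2) is an analogue of the generating function of
Kerov's transition measure~\cite{Kerov}. Similar residues occur in the
symmetrising form of Shan, Varagnolo and Vasserot~\cite{SVV}, and in
Negu\c t's integrality arguments for cyclic quiver varieties~\cite{Negut}.
The applications of cellularity in \cite[Theorems B--D]{EM} are not
revisited.

\section{KLR algebras}

This section defines the algebras and computes their dimensions.

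\subsection{Graded rings and cellular algebras}

Throughout, $K=\bigoplus_{d\ge0}K_d$ is a positively graded commutative ring
and $K_+=\bigoplus_{d>0}K_d$. The case $K=K_0$ is allowed.

\begin{Definition}[\cite{GL,HM,EM}]\label{D:Cellular}
Let $(P,>)$ be a finite poset, and let $T_\lambda$, for $\lambda\in P$, be
finite sets with functions $\deg\colon T_\lambda\to\Z$. A basis
$\{a_{st}\mid s,t\in T_\lambda,\ \lambda\in P\}$ of a graded $K$-algebra is a
\textbf{graded $K$-cellular basis} if:
\begin{enumerate}
\item[(a)] $a_{st}$ is homogeneous of degree $\deg s+\deg t$;
\item[(b)] $a_{st}\mapsto a_{ts}$ defines an anti-automorphism;
\item[(c)] for each $h$ in the algebra there are scalars $r_{us}(h)\in K$,
independent of~$t$, such that $ha_{st}\equiv\sum_{u\in T_\lambda}r_{us}(h)a_{ut}$
modulo the span of the basis elements belonging to all $\mu>\lambda$.
\end{enumerate}
\end{Definition}

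These conditions are preserved by graded base change. When $K=K_0$ they define
a graded cellular algebra.

\subsection{Quivers, \texorpdfstring{$Q$}{Q}-polynomials and KLR algebras}

Let $I=\{0,1,\dots,e-1\}$ and let $(a_{ij})_{i,j\in I}$ be the Cartan matrix
of type $\Aone$, for $e\ge2$, or $\Cone$, for $e\ge3$. Its symmetriser
$(d_i)$ is $(1,\dots,1)$ or $(2,1,\dots,1,2)$, respectively, and
$d_ia_{ij}=d_ja_{ji}$. The property of these two types that drives the proof is
\begin{equation}\label{E:Columns}
  \sum_{i\in I}a_{ij}=0,\qquad\text{for all }j\in I.
\end{equation}
Fix a dominant weight $\Lambda=\sum_il_i\Lambda_i$ of level
$\ell=\sum_il_i\ge1$.

A \textbf{cyclotomic KLR datum} consists of polynomials $Q_{ij}(u,v)\in K[u,v]$
and $W_i(u)\in K[u]$, for $i,j\in I$, that are homogeneous when $\deg u=2d_i$
and $\deg v=2d_j$. We require $Q_{ii}=0$ and $Q_{ij}(u,v)=Q_{ji}(v,u)$. For
$i\ne j$, the polynomial $Q_{ij}$ has degree $-2d_ia_{ij}$ and its coefficient
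of $u^{-a_{ij}}$ is a unit of~$K_0$. So, as a polynomial in~$u$, it has degree
$-a_{ij}$ and invertible leading coefficient. The polynomial $W_i$ is monic of
degree~$l_i$ in~$u$. The datum is \textbf{standard} if $K=K_0$, in which case
$W_i(u)=u^{l_i}$. Theorem~\ref{MT:A} refers to standard data.

Let $\sigma_k=(k,k+1)\in\mathfrak S_n$, acting on $I^n$ by place permutations.

\begin{Definition}
The \textbf{KLR algebra} $R_n$ is generated by $1_\bi$, for $\bi\in I^n$, and
$y_1,\dots,y_n$, $\psi_1,\dots,\psi_{n-1}$. The $1_\bi$ are orthogonal
idempotents with sum~$1$, the $y_m$ commute with each other and with
the~$1_\bi$, and
\begin{gather}
\psi_k1_\bi=1_{\sigma_k\bi}\psi_k,\quad
\psi_ky_m=y_m\psi_k\ (m\ne k,k+1),\quad
\psi_k\psi_m=\psi_m\psi_k\ (|k-m|>1),\label{R:Easy}\\
(\psi_ky_{k+1}-y_k\psi_k)1_\bi=\delta_{i_ki_{k+1}}1_\bi
   =(y_{k+1}\psi_k-\psi_ky_k)1_\bi,\label{R:Dot}\\
\psi_k^21_\bi=Q_{i_ki_{k+1}}(y_k,y_{k+1})1_\bi,\label{R:Quad}\\
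(\psi_{k+1}\psi_k\psi_{k+1}-\psi_k\psi_{k+1}\psi_k)1_\bi
 =\delta_{i_ki_{k+2}}
 \tfrac{Q_{i_ki_{k+1}}(y_k,y_{k+1})-Q_{i_ki_{k+1}}(y_{k+2},y_{k+1})}
       {y_k-y_{k+2}}1_\bi.\label{R:Braid}
\end{gather}
The \textbf{cyclotomic KLR algebra} is $\Rn=R_n/R_n\omega R_n$, where
$\omega=\sum_\bi W_{i_1}(y_1)1_\bi$. By convention, $R_0=\Rn[0]=K$.
\end{Definition}

Both algebras are graded, with $\deg1_\bi=0$, $\deg y_m1_\bi=2d_{i_m}$ and
$\deg\psi_k1_\bi=-d_{i_k}a_{i_ki_{k+1}}$. Both have an
anti-automorphism~$*$ that fixes the generators. For each
$w\in\mathfrak S_n$, choose any reduced expression
$w=\sigma_{k_1}\cdots\sigma_{k_p}$ and set $\psi_w=\psi_{k_1}\cdots\psi_{k_p}$.

\begin{Theorem}[{Khovanov--Lauda~\cite[Theorem~2.5]{KL},
Rouquier~\cite[Theorem~3.7]{Rouquier}}]\label{T:Basis}
The elements $\psi_wy_1^{m_1}\cdots y_n^{m_n}1_\bi$, for $w\in\mathfrak S_n$,
$m_1,\dots,m_n\ge0$ and $\bi\in I^n$, form a $K$-basis of~$R_n$.
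\end{Theorem}

Let $R_{n-1,1}$ and $R_{1,n-1}$ be the subalgebras of $R_n$ obtained by
omitting the generator $\psi_{n-1}$ and $\psi_1$, respectively. Then
$R_{n-1,1}\cong R_{n-1}\otimes R_1$, and $R_n$ is a free right module over each
subalgebra:
\begin{equation}\label{E:Cosets}
R_n=\bigoplus_{a=1}^n\psi_a\cdots\psi_{n-1}R_{n-1,1}
   =\bigoplus_{a=1}^n\psi_{a-1}\cdots\psi_1R_{1,n-1}.
\end{equation}
For $i\in I$ set $\epsilon_i=\sum_{\bj\in I^{n-1}}1_{\bj i}$. Both
$\epsilon_i$ and $y_n$ commute with $R_{n-1}$, and $\omega$ commutes with
$R_{1,n-1}$.

\subsection{The dimension of a cyclotomic KLR algebra}

The first lemma is well known; compare \cite[\S4]{KK}.

\begin{Lemma}\label{L:Finite}
If $K=K_0$ then $\Rn$ is a finitely generated $K$-module.
\end{Lemma}

\begin{proof}
By Theorem~\ref{T:Basis}, it is enough to show that each $y_k$ is nilpotent
in~$\Rn$. This is clear for $k=1$. Define $\varphi_k$ by
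$\varphi_k1_\bi=(\psi_k(y_k-y_{k+1})+1)1_\bi$ if $i_k=i_{k+1}$, and
$\varphi_k1_\bi=\psi_k1_\bi$ otherwise. By \eqref{R:Dot} and \eqref{R:Quad},
\[
 \varphi_ky_k=y_{k+1}\varphi_k\qquad\text{and}\qquad
 \varphi_k^21_\bi=\bigl(Q_{i_ki_{k+1}}(y_k,y_{k+1})+\delta_{i_ki_{k+1}}\bigr)1_\bi.
\]
If $y_k^N=0$ then $y_{k+1}^N\varphi_k^2=\varphi_ky_k^N\varphi_k=0$. Modulo the
nilpotent element~$y_k$, the polynomial in the second formula is a unit times a
power of~$y_{k+1}$. So $y_{k+1}$ is nilpotent.
\end{proof}

\begin{Theorem}\label{T:Dimension}
If $K=K_0$ is a field then $\dim\Rn=\ell^nn!$.
\end{Theorem}

\begin{proof}
Let $n\ge1$ and choose a homogeneous basis $\mathcal B$ of $\Rn[n-1]$ such
that each $m\in\mathcal B$ lies in $1_\bj\Rn[n-1]$ for some $\bj=\bj(m)$. Fix
$i\in I$ and consider the left $R_n$-module
\[
  X=R_n\epsilon_i\otimes_{R_{n-1}}\Rn[n-1],
  \qquad\text{so that}\qquad X/R_n\omega X\cong\Rn\epsilon_i.
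\]
Let $u$ act on $X$ through right multiplication by $y_n$ on the first factor.
This commutes with~$R_n$ and has degree~$2d_i$. By \eqref{E:Cosets}, $X$ is a
free $K[u]$-module with basis
\[
  x_{a,m}=\psi_a\cdots\psi_{n-1}\epsilon_i\otimes m,
  \qquad\text{for $1\le a\le n$ and $m\in\mathcal B$}.
\]
If $a\ge2$ then $\omega x_{a,m}=0$, because $\omega$ commutes with
$\psi_2,\dots,\psi_{n-1}$ and kills~$m$. Also,
$R_n\omega X=\sum_a\psi_{a-1}\cdots\psi_1\omega X$ by \eqref{E:Cosets}.
Therefore, $R_n\omega X$ is spanned over $K[u]$ by the elements
\[
  z_{a,m}=\psi_{a-1}\cdots\psi_1\,\omega\,x_{1,m},
  \qquad\text{for $1\le a\le n$ and $m\in\mathcal B$}.
\]
So $\Rn\epsilon_i$ is the cokernel of a \textit{square} matrix $Z$
over~$K[u]$. The cokernel is finite dimensional by Lemma~\ref{L:Finite}. Hence
$\det Z\ne0$ and, by the Smith normal form, $\dim\Rn\epsilon_i=\deg_u\det Z$.

The grading determines this degree. Compared with $x_{a,m}$, the expression
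for $z_{a,m}$ has an extra factor $y_1^{l_i}$, and it crosses $i$ with each of
$j_1,\dots,j_{a-1}$ twice, where $\bj=\bj(m)$. So $z_{a,m}$ lies in degree
$\deg x_{a,m}+2d_i(l_i-\sum_{p<a}a_{ij_p})$. Adding these differences gives
the degree of every term in the expansion of $\det Z$, so
\[
  \dim\Rn\epsilon_i=\sum_{m\in\mathcal B}\sum_{a=1}^n
     \Bigl(l_i-\sum_{p<a}a_{i\,j_p(m)}\Bigr).
\]
Summing over $i$ and using \eqref{E:Columns} gives
$\dim\Rn=\ell n\dim\Rn[n-1]$.
\end{proof}

\section{Content systems for KLR algebras}

This section recalls content systems, shows that they exist, and constructs
the seminormal representations. From now on $n$ is fixed, $K$ is a domain with
field of fractions~$\K$, and $f\doteq g$ means that $f$ and $g$ differ by a
unit of~$K$.

\subsection{Content systems}

Let $J=\{1,\dots,\ell\}\times\Z$.

\begin{Definition}[{\cite[Definition~3A.1]{EM}}]\label{D:Content}
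A \textbf{graded content system} for $\Rn$ is a pair of functions
$\res\colon J\to I$ and $\con\colon J\to K$, with
$\con(k,a)\in K_{2d_{\res(k,a)}}$, such that:
\begin{enumerate}
\item[(a)] $W_i(u)=\prod_{k:\,\res(k,0)=i}\bigl(u-\con(k,0)\bigr)$, for $i\in I$;
\item[(b)] if $(k,a)\in J$ and $i\in\{\res(k,a-1),\res(k,a+1)\}$ then
\[
  Q_{i,\res(k,a)}\bigl(u,\con(k,a)\bigr)\doteq
  \prod_{b=a\pm1,\ \res(k,b)=i}\bigl(u-\con(k,b)\bigr);
\]
\item[(c)] the pairs $(\res(k,a),\con(k,a))$ with $|a|<n$ are distinct.
\end{enumerate}
\end{Definition}

In~\cite{EM}, $K$ is a polynomial ring over a domain. Since $Q_{ii}=0$,
condition~(b) forces $\res(k,a\pm1)\ne\res(k,a)$. By \eqref{E:Columns}, the
$u$-degrees of the $Q_{ij}$, for fixed $j$ and $i\ne j$, add up to~$2$. So the
formula in~(b) holds for \textit{every} $i\ne\res(k,a)$.

The next lemma reduces Theorem~\ref{MT:A} to Theorem~\ref{MT:B}. The
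specialisations in its proof are the classical content systems of
\cite[\S3A]{EM}.

\begin{Lemma}\label{L:Exist}
There is a cyclotomic KLR datum of weight $\Lambda$, over a positively graded
domain~$K$, that has a graded content system and that specialises to every
standard datum of weight~$\Lambda$ over every commutative ring.
\end{Lemma}

\begin{proof}
For $i<j$, take the coefficients of $Q_{ij}$ to be independent indeterminates
over~$\Z$ of the appropriate non-negative degrees, and invert the coefficients
of $u^{-a_{ij}}$ and $v^{-a_{ji}}$. Adjoin $\con(0)$ and $\con(1)$, of degrees
$2d_0$ and $2d_1$, and use the equation $Q_{01}(\con(0),\con(1))=0$ to eliminate
the constant coefficient of~$Q_{01}$. This gives a positively graded domain~$K$.

Call $(i,c')$ a \textit{root} of $(j,c)$ if $i\ne j$ and $Q_{ij}(c',c)=0$. This
relation is symmetric. The polynomials $Q_{ij}(u,c)$, for $i\ne j$, have
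invertible leading coefficients and total degree~$2$. So dividing out one root
leaves a single linear factor, which gives a second root, again homogeneous.
Starting from $(0,\con(0))$ and $(1,\con(1))$, we obtain a sequence
$(\res(a),\con(a))_{a\in\Z}$ in which the two roots of each term are its two
neighbours. The residues repeat the pattern $0,1,\dots,e-1$ in type~$A$, and
$0,1,\dots,e-1,e-2,\dots,1$ in type~$C$.

To see that the $\con(a)$ are distinct, forget the grading and specialise to
$\Z[\zeta]$. In type~$A$, take $Q_{i,i+1}=u-v+1$ if $e>2$, or
$Q_{01}=(u-v)^2-1$ if $e=2$, and put $c_a=a+\zeta$. In type~$C$, take
$Q_{01}=u-(v-1)^2$, $Q_{e-2,e-1}=(u+1)^2-v$ and $Q_{i,i+1}=u-v+1$ otherwise,
and put
\[
 c_a=\begin{cases}(a+\zeta)^2&\text{if }\res(a)\in\{0,e-1\},\\
      \bigl(\res(a+1)-\res(a)\bigr)(a+\zeta)&\text{otherwise.}\end{cases}
\]
For non-adjacent vertices take $Q_{ij}=1$. The $c_a$ are distinct, and
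consecutive pairs $(\res(a),c_a)$ are roots of each other. So sending
$\con(0),\con(1)$ to $c_0,c_1$ sends every $\con(a)$ to~$c_a$.

Now choose integers $N_1,\dots,N_\ell$, pairwise at least $2n$ apart, with
$\Lambda=\sum_k\Lambda_{\res(N_k)}$. Set $\res(k,a)=\res(N_k+a)$ and
$\con(k,a)=\con(N_k+a)$, and define $W_i$ by Definition~\ref{D:Content}(a).
This is a graded content system. Any standard datum is obtained by sending
$K_+$ to zero and the indeterminates of degree zero to the coefficients of its
$Q$-polynomials.
\end{proof}

For the rest of the paper we fix a graded content system.

\subsection{Tableau combinatorics}

A \textbf{node} $A=(k,r,c)$ lies in component $k\in\{1,\dots,\ell\}$, row
$r\ge1$ and column $c\ge1$. Its \textbf{diagonal} is $(k,c-r)\in J$, and its
residue $\res(A)$ and content $\con(A)$ are those of its diagonal. An
$i$-node is a node of residue~$i$. We write $<$ for the lexicographic order on
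nodes. Two nodes are \textbf{comparable} if they lie in the same component and
one is weakly north-west of the other. They are \textbf{neighbours} if they
share an edge. Neighbours have different residues, and incomparable nodes lie on
different diagonals.

Let $\Parts$ be the set of $\ell$-partitions of~$n$, viewed as sets of nodes,
and let $\Add(\lambda)$ and $\Rem(\lambda)$ be the sets of addable and
removable nodes of~$\lambda$. Order the rows $(k,r)$ lexicographically. The
\textbf{dominance order} is given by $\mu\trianglerighteq\lambda$ if every
initial segment of rows contains at least as many nodes of~$\mu$ as
of~$\lambda$. Order the columns by listing those of component $\ell$ from left
to right, then those of component $\ell-1$, and so on. As conjugation reverses
dominance, the same condition on columns defines $\mu\trianglelefteq\lambda$.

Let $\Std(\lambda)$ be the set of standard tableaux
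$\tT\colon\lambda\to\{1,\dots,n\}$. The symmetric group acts on tableaux by
permuting entries. Set $\res_m(\tT)=\res(\tT^{-1}(m))$,
$\con_m(\tT)=\con(\tT^{-1}(m))$ and
$\res(\tT)=(\res_1(\tT),\dots,\res_n(\tT))$. By the Robinson--Schensted
correspondence,
\begin{equation}\label{E:RS}
  \sum_{\lambda\in\Parts}|\Std(\lambda)|^2=\ell^nn!.
\end{equation}

For $i,j\in I$ and a node $A$, define
\[
  b_{ij}(u,v)=Q_{ij}(u,v)-\frac{\delta_{ij}}{(u-v)^2}
  \qquad\text{and}\qquad
  [A]_i=\begin{cases}u-\con(A)&\text{if }\res(A)=i,\\1&\text{otherwise.}\end{cases}
\]
Then $b_{ij}(u,v)=b_{ji}(v,u)$ and $\deg_ub_{ij}=-a_{ij}$, for all $i,j\in I$.

\begin{Lemma}\label{L:Telescope}
Let $\nu$ be the diagram of a partition, translated so that its corner is at the
node~$O$. (If $\nu$ is empty then $O$ is its only addable node.) Then
\[
  [O]_i\prod_{A\in\nu}b_{i,\res(A)}\bigl(u,\con(A)\bigr)\doteq
  \prod_{A\in\Add(\nu)}[A]_i\Bigm/\prod_{A\in\Rem(\nu)}[A]_i .
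\]
\end{Lemma}

\begin{proof}
Let $p_a$ be the value of $[\,\cdot\,]_i$ on the diagonal $a$ steps to the
right of~$O$. By Definition~\ref{D:Content}(b), a node on this diagonal
contributes $p_{a-1}p_{a+1}/p_a^2$, up to a unit. So row~$r$ contributes
$p_{-r}\,p_{\nu_r-r+1}/(p_{1-r}\,p_{\nu_r-r})$. If $\nu$ has $h$ rows, the
left-hand side becomes $p_{-h}\prod_{r=1}^hp_{\nu_r-r+1}/p_{\nu_r-r}$. Now
cancel the factors coming from consecutive rows of equal length.
\end{proof}

For an $\ell$-partition $\mu$, define
\[
  \Phi^i_\mu(u)=W_i(u)\prod_{A\in\mu}b_{i,\res(A)}\bigl(u,\con(A)\bigr).
\]
Applying the lemma to each component, and using
Definition~\ref{D:Content}(a), gives
\begin{equation}\label{E:Phi}
  \Phi^i_\mu(u)\doteq\prod_{A\in\Add(\mu)}[A]_i\Bigm/\prod_{A\in\Rem(\mu)}[A]_i .
\end{equation}
The nodes in this formula lie on different diagonals. So if $|\mu|<n$ then, by
Definition~\ref{D:Content}(c), there is no cancellation and all the zeros and
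poles are simple.

\subsection{Seminormal forms}

Let $\lambda$ be an $\ell$-partition of size at most~$n$. For nodes
$A,B\in\lambda$ on different diagonals, set
\[
 \alpha_{AB}=\frac{\delta_{\res(A)\res(B)}}{\con(B)-\con(A)},\qquad
 Q_{AB}=Q_{\res(A)\res(B)}\bigl(\con(A),\con(B)\bigr),\qquad
 b_{AB}=Q_{AB}-\alpha_{AB}^2,
\]
where $\alpha_{AB}=0$ if the residues differ. These are elements of~$\K$ by
Definition~\ref{D:Content}(c), and
$b_{AB}=b_{BA}=b_{\res(A)\res(B)}(\con(A),\con(B))$. Set $\beta_{AB}=0$ if $A$
and $B$ are comparable. Otherwise, set $\beta_{AB}=1$ if $A<B$, and
$\beta_{AB}=b_{AB}$ if $A>B$.

\begin{Proposition}[{cf.\ \cite[\S3C]{EM}}]\label{P:Seminormal}
The $\K$-vector space $V_\lambda$ with basis
$\{v_\tT\mid\tT\in\Std(\lambda)\}$ is an $\Rn[|\lambda|]$-module, with
\[
 1_\bi v_\tT=\delta_{\bi,\res(\tT)}v_\tT,\qquad
 y_kv_\tT=\con_k(\tT)v_\tT,\qquad
 \psi_kv_\tT=\alpha_{AB}v_\tT+\beta_{AB}v_{\sigma_k\tT},
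\]
where $A=\tT^{-1}(k)$ and $B=\tT^{-1}(k+1)$.
\end{Proposition}

\begin{proof}
In a standard tableau, entries differing by $1$ or $2$ lie on different
diagonals. The tableau $\sigma_k\tT$ is standard unless $A$ and $B$ are
comparable. In that case they are neighbours and
$\alpha_{AB}=\beta_{AB}=Q_{AB}=0$, by Definition~\ref{D:Content}(b). So the
formulas make sense, and $\beta_{AB}\beta_{BA}=b_{AB}$ in all cases. This
identity and $\alpha_{BA}=-\alpha_{AB}$ give \eqref{R:Quad}. Relations
\eqref{R:Easy} and \eqref{R:Dot} are immediate, and $\omega$ acts as zero by
Definition~\ref{D:Content}(a).

For \eqref{R:Braid}, let $C=\tT^{-1}(k+2)$ and label each tableau by the nodes
containing $k,k+1,k+2$. Applying the two products to $v_{ABC}$ gives these
coefficients:
\[
\begin{array}{lll}\toprule
 &\psi_{k+1}\psi_k\psi_{k+1}&\psi_k\psi_{k+1}\psi_k\\\midrule
v_{ABC}&\alpha_{AB}\alpha_{BC}^2+\alpha_{AC}b_{BC}
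       &\alpha_{AB}^2\alpha_{BC}+\alpha_{AC}b_{AB}\\
v_{BAC}&\alpha_{BC}\alpha_{AC}\beta_{AB}
       &\alpha_{AB}(\alpha_{BC}-\alpha_{AC})\beta_{AB}\\
v_{ACB}&\alpha_{BC}(\alpha_{AB}-\alpha_{AC})\beta_{BC}
       &\alpha_{AB}\alpha_{AC}\beta_{BC}\\\bottomrule
\end{array}
\]
In both products, the coefficients of $v_{BCA}$, $v_{CAB}$ and $v_{CBA}$ are
$\alpha_{BC}\beta_{AB}\beta_{AC}$, $\alpha_{AB}\beta_{BC}\beta_{AC}$ and
$\beta_{AB}\beta_{AC}\beta_{BC}$, respectively. Now
$\alpha_{AB}\alpha_{BC}=\alpha_{AC}(\alpha_{AB}+\alpha_{BC})$, with both sides
zero unless the three residues are equal. So the two entries agree in each of the last two
rows, and in the first row they differ by $\alpha_{AC}(Q_{BC}-Q_{AB})$.
This is the scalar by which the right-hand side of \eqref{R:Braid} acts.
\end{proof}

We write $h_{\ts\tT}$ for the coefficient of $v_\ts$ in $hv_\tT$, and
$\chi_\lambda$ for the character of~$V_\lambda$.

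\section{Cellular bases}

This section defines the two bases and the trace form, and then proves the main
theorems. Throughout, $\Dom$ is either $\Gd$ or $\Ld$, and $\Domeq$ is
correspondingly $\trianglerighteq$ or $\trianglelefteq$.

\subsection{Integral bases}

For $\lambda\in\Parts$, let $\tT^\Gd_\lambda$ be the standard tableau obtained
by filling the rows in order, and $\tT^\Ld_\lambda$ the one obtained by filling
the columns in order. For $\ts\in\Std(\lambda)$, define
$d^\Dom_\ts\in\mathfrak S_n$ by $\ts=d^\Dom_\ts\tT^\Dom_\lambda$. For a node
$A=(k,r,c)$, set
\[
 N^\Gd_A=\{(k,r+1,1)\}\cup\{(l,1,1)\mid l>k\},\qquad
 N^\Ld_A=\{(k,1,c+1)\}\cup\{(l,1,1)\mid l<k\},
\]
and let $P^\Dom_A(u)=\prod_{B\in N^\Dom_A}[B]_{\res(A)}$.

\begin{Definition}\label{D:Psi}
For $\lambda\in\Parts$ and $\ts,\tT\in\Std(\lambda)$, define
\[
 m^\Dom_\lambda=\prod_{A\in\lambda}P^\Dom_A\bigl(y_{\tT^\Dom_\lambda(A)}\bigr)
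      \cdot1_{\res(\tT^\Dom_\lambda)}
 \qquad\text{and}\qquad
 \psi^\Dom_{\ts\tT}=\psi_{d^\Dom_\ts}\,m^\Dom_\lambda\,\psi^*_{d^\Dom_\tT}.
\]
Using degrees in $R_n$, set
$\deg^\Dom(\ts)=\tfrac12\deg m^\Dom_\lambda
 +\deg\psi_{d^\Dom_\ts}1_{\res(\tT^\Dom_\lambda)}$.
\end{Definition}

These are the elements of \cite[\S4A]{EM}, with the relevant addable nodes
written out. By construction, $\psi^\Dom_{\ts\tT}$ is homogeneous of degree
$\deg^\Dom(\ts)+\deg^\Dom(\tT)$, and
$(\psi^\Dom_{\ts\tT})^*=\psi^\Dom_{\tT\ts}$. Let
$\kappa^\Dom_\lambda=\prod_{A\in\lambda}P^\Dom_A(\con(A))$.

\begin{Lemma}\label{L:Support}
Let $\lambda,\mu\in\Parts$. Then $m^\Dom_\lambda V_\mu=0$ unless
$\mu\Domeq\lambda$. On $V_\lambda$, the element $m^\Dom_\lambda$ multiplies
$v_{\tT^\Dom_\lambda}$ by $\kappa^\Dom_\lambda$ and kills the other basis vectors.
\end{Lemma}

\begin{proof}
Suppose that $m^\Gd_\lambda v_\tT\ne0$, so that
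$\res(\tT)=\res(\tT^\Gd_\lambda)$. We claim that no entry lies in a later row
in $\tT$ than it does in $\tT^\Gd_\lambda$. Otherwise, let $p$ be the smallest
entry that does, and let $A$ be its node in $\tT^\Gd_\lambda$. In~$\tT$, no
smaller entry lies in a row later than that of~$A$. As $\tT$ is standard, this
forces $\tT^{-1}(p)\in N^\Gd_A$. This node has residue $\res(A)$, so
$P^\Gd_A(y_p)v_\tT=0$, a contradiction.

By the claim, $\Shape(\tT)\trianglerighteq\lambda$. If equality holds then
every entry stays in its row, so $\tT=\tT^\Gd_\lambda$. For~$\Ld$, replace
rows by columns.
\end{proof}

The next lemma is needed only to identify $\deg^\Dom$ with the degree
function used in~\cite{EM}.

\begin{Lemma}\label{L:Degree}
Let $\ts\in\Std(\lambda)$. For $A\in\lambda$, let $\mu$ be the shape formed by
the entries $1,\dots,\ts(A)$ of~$\ts$. Let $\delta^\Dom_A$ be the number of
addable minus the number of removable $\res(A)$-nodes $B$ of~$\mu$ with $B>A$,
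if ${\Dom}={\Gd}$, or with $B<A$, if ${\Dom}={\Ld}$. Then
$\deg^\Dom(\ts)=\sum_{A\in\lambda}d_{\res(A)}\delta^\Dom_A$.
\end{Lemma}

\begin{proof}
Let $i=\res(A)$ and let $\nu$ be the set of nodes of $\mu$ that come after $A$
in $\tT^\Dom_\lambda$. Then $\nu$ is a union of translated partitions with
corners at the nodes in $N^\Dom_A$, and its addable and removable $i$-nodes are
those counted by $\delta^\Dom_A$. Comparing $u$-degrees in
Lemma~\ref{L:Telescope} gives
$\delta^\Dom_A=\deg_uP^\Dom_A-\sum_{B\in\nu}a_{i,\res(B)}$. Multiply by $d_i$
and sum over~$A$, noting that the pairs $(A,B)$ that occur are the inversions
of~$d^\Dom_\ts$.
\end{proof}

\subsection{Defect polynomials}

For a node $A$, let $\square_A$ be the $\ell$-partition consisting of the
nodes other than $A$ that lie weakly north-west of $A$ in its component. Then $A$
is addable to $\square_A$. For an $\ell$-partition $\lambda$ of size at
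most~$n$, define
\[
 \gamma_\lambda=\prod_{A\in\lambda}
    \bigl(\Phi^{\res(A)}_{\square_A}\bigr)'\bigl(\con(A)\bigr)
    \cdot\prod_{\{A,B\}}b_{AB},
\]
where the dash denotes the derivative and the second product is over the
unordered pairs of incomparable nodes of~$\lambda$. This closed formula takes
the place of the defect polynomial of \cite[\S4D]{EM}.

\begin{Lemma}\label{L:Defect}\leavevmode
\begin{enumerate}
\item[(a)] If $|\mu|<n$ and $A$ is an addable $i$-node of $\mu$ then
$\gamma_{\mu\cup\{A\}}=\gamma_\mu\cdot(\Phi^i_\mu)'(\con(A))$. In particular,
every $\gamma_\lambda$ is nonzero.
\item[(b)] If $\lambda\in\Parts$ then
$\gamma_\lambda\doteq\kappa^\Gd_\lambda\kappa^\Ld_\lambda\prod_{\{A,B\}}b_{AB}$,
with the product over incomparable pairs.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (a), $\mu$ is the disjoint union of $\square_A$ and the set of nodes
$B\in\mu$ that are incomparable with~$A$. So
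$\Phi^i_\mu(u)=\Phi^i_{\square_A}(u)\prod_Bb_{i,\res(B)}(u,\con(B))$. At
$u=\con(A)$ the first factor vanishes and the others are regular, and
differentiating gives the formula. The derivative is nonzero because the zeros
in \eqref{E:Phi} are simple.

For (b), apart from neighbours of $A$, the $\ell$-partition $\square_A$ has no
removable nodes, and its addable nodes are $A$ and the nodes in
$N^\Gd_A\cup N^\Ld_A$. Neighbours of $A$ do not have residue $\res(A)$, so
$\Phi^{\res(A)}_{\square_A}(u)\doteq(u-\con(A))P^\Gd_A(u)P^\Ld_A(u)$ by
\eqref{E:Phi}.
\end{proof}

\subsection{A symmetrising form}

For $0\le m\le n$, define a trace $\tau_m\colon\Rn[m]\to\K$ by
\[
  \tau_m=\sum_{\lambda\in\Parts[m]}\frac{\chi_\lambda}{\gamma_\lambda},
\]
and set $\tau=\tau_n$. Despite the denominators, this form is integral.

\begin{Proposition}\label{P:Integral}
The trace $\tau_m$ takes values in $K$, for $0\le m\le n$.
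\end{Proposition}

\begin{proof}
We argue by induction on $m$, the case $m=0$ being trivial. By
\eqref{E:Cosets}, $\Rn[m]$ is spanned by the elements
$g'\psi_{m-1}^\delta\,g\,y_m^k\epsilon_i$, with $g,g'\in R_{m-1}$,
$\delta\in\{0,1\}$, $k\ge0$ and $i\in I$. As $\tau_m$ is a trace, we can
absorb $g'$ into~$g$. So it is enough to consider
\[
  h=\psi_{m-1}^\delta\,g\,y_m^k\epsilon_i,
  \qquad\text{where $g\in1_\bj R_{m-1}$ and $\bj\in I^{m-1}$.}
\]
Let $\tT$ be obtained from $\ts\in\Std(\mu)$, for $\mu\in\Parts[m-1]$, by
putting $m$ in the addable node~$A$. The action of $g$ leaves $m$ in~$A$,
whereas the off-diagonal part of $\psi_{m-1}$ moves it. So $h_{\tT\tT}=0$
unless $\res(A)=i$, $\res(\ts)=\bj$ and, if $\delta=1$, also $j_{m-1}=i$. We may
therefore assume this last condition. For such $A$ and $\ts$, we have
$h_{\tT\tT}=g_{\ts\ts}\,\con(A)^k/(\con(A)-\con_{m-1}(\ts))^\delta$. By
Lemma~\ref{L:Defect}(a),
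\[
 \tau_m(h)=\sum_{\substack{\mu\in\Parts[m-1],\ \ts\in\Std(\mu)\\\res(\ts)=\bj}}
   \frac{g_{\ts\ts}}{\gamma_\mu}
   \sum_{\substack{A\in\Add(\mu)\\\res(A)=i}}
   \frac{\con(A)^k}{(\con(A)-\con_{m-1}(\ts))^\delta\,(\Phi^i_\mu)'(\con(A))}.
\]
The inner sum is the sum of the residues of
\[
  \frac{u^k}{(u-\con_{m-1}(\ts))^\delta\,\Phi^i_\mu(u)}
\]
at all of its finite poles. This follows from \eqref{E:Phi}: when $\delta=1$,
the entry $m-1$ lies in a removable $i$-node of~$\mu$, so the factor
$u-\con_{m-1}(\ts)$ cancels a pole of $\Phi^i_\mu$. By partial fractions, the
inner sum is the coefficient of $u^{-1}$ in the expansion of this function at
$u=\infty$.

Now each factor in the denominator of
\[
  \frac{u^k}{(u-y_{m-1})^\delta\,W_i(u)\prod_{p=1}^{m-1}b_{ij_p}(u,y_p)}
\]
has invertible leading coefficient, so it is a unit in
$K[y_1,\dots,y_{m-1}]((u^{-1}))$. Let $f\in K[y_1,\dots,y_{m-1}]$ be the
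coefficient of $u^{-1}$ in this series. Then $f$ does not depend on~$\ts$, and
the inner sum is $f(\con_1(\ts),\dots,\con_{m-1}(\ts))$. Hence
$\tau_m(h)=\tau_{m-1}(gf)$, which belongs to $K$ by induction.
\end{proof}

\begin{Proposition}\label{P:Pairing}
The matrix $G=\bigl(\tau(\psi^\Gd_{\ts\tT}\psi^\Ld_{\tu\tv})\bigr)$, with rows
indexed by $(\ts,\tT)$ and columns by $(\tv,\tu)$, is invertible over~$K$.
Moreover, for each $\lambda\in\Parts$, the elements $\psi^\Dom_{\ts\tT}$ of
shape $\lambda$ act on $V_\lambda$ as linearly independent operators.
\end{Proposition}

\begin{proof}
The entries of $G$ lie in $K$ by Proposition~\ref{P:Integral}. We show that $G$
is triangular with units on the diagonal. Let $\ts,\tT$ have shape $\lambda$ and
let $\tu,\tv$ have shape~$\mu$. By Lemma~\ref{L:Support},
$\psi^\Gd_{\ts\tT}\psi^\Ld_{\tu\tv}$ kills $V_\nu$ unless
$\lambda\trianglelefteq\nu\trianglelefteq\mu$. So $G$ is block triangular, and
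the diagonal block for~$\lambda$ depends only on the action on~$V_\lambda$.
Write $\tT^\Gd=\tT^\Gd_\lambda$ and $\tT^\Ld=\tT^\Ld_\lambda$. If $\mu=\lambda$
then, by the same lemma,
\begin{equation}\label{E:Block}
 \tau(\psi^\Gd_{\ts\tT}\psi^\Ld_{\tu\tv})
 =\frac{\kappa^\Gd_\lambda\kappa^\Ld_\lambda}{\gamma_\lambda}\,
  \bigl(\psi^*_{d^\Ld_\tv}\psi_{d^\Gd_\ts}\bigr)_{\tT^\Ld\tT^\Gd}\,
  \bigl(\psi^*_{d^\Gd_\tT}\psi_{d^\Ld_\tu}\bigr)_{\tT^\Gd\tT^\Ld}.
\end{equation}

Let $N$ be the number of incomparable pairs of nodes in~$\lambda$. The tableaux
$\tT^\Gd$ and $\tT^\Ld$ order each such pair oppositely, and all standard
tableaux agree on comparable pairs. So if $L(\ts)$ is the length of
$d^\Gd_\ts$ then $d^\Ld_\ts$ has length $N-L(\ts)$. Hence
$\psi^*_{d^\Ld_\tv}\psi_{d^\Gd_\ts}$ is a product of $N+L(\ts)-L(\tv)$
generators~$\psi_k$.

Each $\psi_k$ either keeps a tableau or swaps two consecutive entries, and at
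least $N$ swaps are needed to get from $\tT^\Gd$ to~$\tT^\Ld$. So the first
matrix entry in \eqref{E:Block} is zero if $L(\ts)<L(\tv)$. If
$L(\ts)=L(\tv)$ then every factor has to swap, which forces $\ts=\tv$. When
$\ts=\tv$, each incomparable pair is swapped exactly once, and no other pair is
swapped, so the entry is $\prod_{A<B}\beta_{AB}=1$. In the same way, the second
matrix entry is zero unless $L(\tT)>L(\tu)$ or $\tT=\tu$. When $\tT=\tu$ it
is $\prod_{A<B}\beta_{BA}=\prod_{\{A,B\}}b_{AB}$. All of these products are over
incomparable pairs.

So the block for $\lambda$ is triangular when ordered by $L(\ts)+L(\tT)$, and
its diagonal entries are units by Lemma~\ref{L:Defect}(b). Both claims follow.
\end{proof}

\subsection{Cellular bases for \texorpdfstring{$\Rn$}{the cyclotomic KLR algebra}}

We can now prove Theorem~\ref{MT:B}.

\begin{Theorem}\label{T:Cellular}
The set
$\{\psi^\Dom_{\ts\tT}\mid\ts,\tT\in\Std(\lambda),\ \lambda\in\Parts\}$ is a
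graded $K$-cellular basis of~$\Rn$, with poset $(\Parts,\Domeq)$ and degree
function $\deg^\Dom$.
\end{Theorem}

\begin{proof}
Let $M$ be the $K$-span of this set. By Proposition~\ref{P:Pairing} and
\eqref{E:RS}, pairing with the opposite family defines a map
$\Rn\to K^{\ell^nn!}$ that restricts to an isomorphism on~$M$. So the
$\psi^\Dom_{\ts\tT}$ are a basis of~$M$, and $\Rn\cong M\oplus T$ as
$K$-modules, where $T=\Rn/M$ is graded.

Let $\mathfrak m$ be a maximal ideal of $K_0$ and set
$F=K/(\mathfrak m+K_+)$. Then $F\otimes_K\Rn$ is a standard cyclotomic KLR
algebra over~$F$, so it has dimension $\ell^nn!$ by Theorem~\ref{T:Dimension}.
Hence $F\otimes_KT=0$. The $K_0$-module $T/K_+T$ is finitely generated by
Lemma~\ref{L:Finite}, so it is zero by Nakayama's lemma. As the degrees in $T$
are bounded below, $T=0$. So the $\psi^\Dom_{\ts\tT}$ are a basis of~$\Rn$.

Conditions (a) and (b) of Definition~\ref{D:Cellular} hold by construction.
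For~(c), drop the superscript~$\Dom$, let $\ts,\tT\in\Std(\lambda)$ and
$h\in\Rn$, and write $h\psi_{\ts\tT}=\sum c_{\tu\tv}\psi_{\tu\tv}$ with
$c_{\tu\tv}\in K$. Let $\mu$ be minimal, in the poset $(\Parts,\Domeq)$, among
the shapes that occur in this sum. By Lemma~\ref{L:Support}, only the terms of
shape $\mu$ act on~$V_\mu$. Their sum acts nontrivially by
Proposition~\ref{P:Pairing}. So $\psi_{\ts\tT}V_\mu\ne0$, and hence
$\mu\Domeq\lambda$. It follows that every shape $\nu$ in the sum satisfies
$\nu\Domeq\lambda$.

It remains to find the coefficients of shape~$\lambda$, which we do by acting
on~$V_\lambda$. By Lemma~\ref{L:Support}, $\psi_{\tu\tv}$ acts there as
$x\mapsto f_\tv(x)\,x_\tu$, where $x_\tu=\psi_{d_\tu}v_{\tT_\lambda}$ and the
linear form $f_\tv$ is defined by
$m_\lambda\psi^*_{d_\tv}x=f_\tv(x)v_{\tT_\lambda}$. These operators are
linearly independent, so the $x_\tu$ are a basis of~$V_\lambda$. Write
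$hx_\ts=\sum_\tu r_{\tu\ts}x_\tu$, with $r_{\tu\ts}\in\K$. Then
$h\psi_{\ts\tT}$ and $\sum_\tu r_{\tu\ts}\psi_{\tu\tT}$ act in the same way
on~$V_\lambda$, so $c_{\tu\tv}=\delta_{\tv\tT}r_{\tu\ts}$ for
$\tu,\tv\in\Std(\lambda)$. Hence $r_{\tu\ts}$ lies in~$K$, and it does not
depend on~$\tT$.
\end{proof}

Theorem~\ref{MT:A} is part of the next result.

\begin{Corollary}\label{C:Standard}
The two bases remain graded cellular bases after any graded base change. In
particular, every standard cyclotomic KLR algebra of type $\Aone$, $\Cone$,
$A_\infty$ or $C_\infty$, over any commutative ring, is graded cellular.
\end{Corollary}

\begin{proof}
The presentation of $\Rn$ commutes with base change, so the affine types follow
from Theorem~\ref{T:Cellular} and Lemma~\ref{L:Exist}. In types $A_\infty$ and
$C_\infty$, the algebra is a direct sum of two-sided ideals indexed by the
$\mathfrak S_n$-orbits of residue sequences. Each ideal involves only finitely
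many residues, so it is also such a summand in type $\Aone$ or $\Cone$ for
large~$e$. Each $\psi^\Dom_{\ts\tT}$ lies in a summand determined by its shape,
so the summands are cellular.
\end{proof}

Finally, the semisimplicity theorem and the seminormal bases of~\cite{EM}
follow too. Let $K'\supseteq K$ be a $\Z$-graded domain in which all nonzero
differences of contents of equal residue are invertible. For example, if
$K=\Bbbk[x]$ we can invert $x$ and the nonzero elements of~$\Bbbk$.

\begin{Corollary}\label{C:Semisimple}
The trace $\tau$ is a non-degenerate symmetrising form on~$\Rn$, and the
seminormal representations give an isomorphism
$K'\otimes_K\Rn\cong\bigoplus_{\lambda\in\Parts}\Mat_{\Std(\lambda)}(K')$. If
$F_\tT$ corresponds to the diagonal matrix unit at~$\tT$ then
$\{F_\ts\psi^\Dom_{\ts\tT}F_\tT\}$ is a graded cellular basis of
$K'\otimes_K\Rn$.
\end{Corollary}

\begin{proof}
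The Gram matrix $G$ is invertible, which proves the first claim. The matrices in
Proposition~\ref{P:Seminormal} have entries in~$K'$, and each $\gamma_\lambda$ is
a unit of $K'$ by Lemma~\ref{L:Defect}(a) and \eqref{E:Phi}. So $G$ factors
over $K'$ through the matrix of the stated map. This matrix is square, and
hence invertible.

A standard tableau is determined by its residues and contents, because the
addable nodes of a shape lie on different diagonals. By Lagrange interpolation,
$F_\tT\in K'[y_1,\dots,y_n]1_{\res(\tT)}$ has degree zero and is fixed
by~$*$. In the notation of the proof of Theorem~\ref{T:Cellular},
$F_\ts\psi_{\ts\tT}F_\tT$ is the $(\ts,\tT)$ matrix unit multiplied by
$f_\tT(v_\tT)$ and by the coefficient of $v_\ts$ in~$x_\ts$. These scalars depend
only on $\tT$ and on~$\ts$, respectively. They are products of factors
$\kappa^\Dom_\lambda$ and $b_{AB}$, which are units of $K'$ by
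Lemma~\ref{L:Defect}(b). The conditions of Definition~\ref{D:Cellular} follow.
\end{proof}

\end{document}
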